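\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\er}{O(\sqrt{\log q})}

\begin{document}
\title{Ramsey Numbers \\ for \\ Berge Cycles of Length at Most Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B_4^r$ be the family of $r$-uniform Berge $4$-cycles, and let $R(t,B_4^r)$ be the least $n$ for which every $r$-uniform hypergraph on $n$ vertices has a Berge $4$-cycle or an independent set of size $t$. For every $r\ge3$ we construct hypergraphs of girth at least five which show that
\[ R(t,B_4^r)\ge t^{1+\frac{1}{2r}-o(1)}. \]
The known upper bound is $O(t^{1+1/(2r-3)})$, so the exponent is $1+\frac1{2r}+O(r^{-2})$. For triple systems we prove $R(t,B_4^3)\ge t^{5/4-o(1)}$. This improves the exponent $16/13$ of Nie and Verstra\"ete, which was conditional on the Erd\H{o}s girth conjecture. We also determine the exponent for hypergraphs of girth at least four in every uniformity.
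\end{abstract}

\section{Introduction}

For a family $\mathcal F$ of $r$-graphs, the Ramsey number $R(t,\mathcal F)$ is the least $n$ such that every $\mathcal F$-free $r$-graph on $n$ vertices has an independent set of size $t$. A \emph{Berge $k$-cycle} consists of distinct edges $e_1,\dots,e_k$ and distinct vertices $v_1,\dots,v_k$ with $v_i,v_{i+1}\in e_i$, where indices are taken modulo $k$. We write $B_k^r$ for the family of $r$-uniform Berge $k$-cycles, and $B_{\le k}^r=B_2^r\cup\dots\cup B_k^r$. An $r$-graph has \emph{girth more than $k$} if it is $B_{\le k}^r$-free.

For graphs, the exponent of $R(t,C_4)$ is a well-known open problem. Spencer~\cite{Sp} proved a lower bound $t^{3/2-o(1)}$, the upper bound is $O(t^2/\log^2t)$ (see~\cite{CLRZ}), and Erd\H{o}s conjectured that the exponent is less than $2$. For hypergraphs, Kostochka, Mubayi and Verstra\"ete~\cite{KMV} showed that the loose triangle has exponent $3/2$ in every uniformity $r\ge3$, and their upper bound was recently refined by Basu, Dhawan and Methuku~\cite{BDM}. Nie and Verstra\"ete~\cite{NV} studied the problem for Berge cycles.

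Gy\H{o}ri and Lemons~\cite{GL} proved that an $n$-vertex $B_4^r$-free $r$-graph has $O(n^{3/2})$ edges. This gives the upper bound in
\begin{equation}\label{known}
t^{1+\frac1{3r-4}-o(1)}\le R(t,B^r_{\le4})\le R(t,B_4^r)=O\big(t^{1+\frac1{2r-3}}\big),
\end{equation}
by (\ref{turan}) below. The lower bound comes from deleting the short cycles of a random hypergraph, a method going back to Erd\H{o}s and Hajnal~\cite{EH}. Our main result shows that for large $r$ it is the upper bound which is asymptotically correct.

\begin{thm}\label{thm:main}
For every $r\ge3$ there is a constant $c$ such that, for $t$ large enough,
\[ R(t,B_{\le4}^r)\ge t^{1+\frac1{2r}-\frac{c}{\sqrt{\log t}}}. \]
\end{thm}

In terms of coloring, the least order of an $r$-graph of girth at least five and chromatic number at least $k$ lies between $\Omega(k^{2r-2})$ and $k^{2r+1+o(1)}$. The random construction uses $k^{3r-3+o(1)}$ vertices.

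For $r=3$, the exponents in (\ref{known}) are $6/5$ and $4/3$. Nie and Verstra\"ete~\cite{NV} raised the first to $16/13$, assuming the existence of $n$-vertex graphs of girth more than $8$ with $\Omega(n^{5/4})$ edges. This is the first open case of the Erd\H{o}s girth conjecture. A second construction, more efficient than the first when $r$ is small, gives a larger exponent with no assumption.

\begin{thm}\label{thm:small}
Let $(r,m)$ be one of $(3,4)$, $(4,7)$, $(5,8)$, $(7,13)$. There is a constant $c$ such that, for $t$ large enough,
\[ R(t,B_{\le4}^r)\ge t^{1+\frac1m-\frac{c}{\sqrt{\log t}}}. \]
In particular, $R(t,B_4^3)\ge t^{5/4-o(1)}$.
\end{thm}

Together, Theorems~\ref{thm:main} and~\ref{thm:small} improve the lower bound in (\ref{known}) by a power of $t$ for every $r\ge3$. When only cycles of length two and three are forbidden, the method gives the exact exponent.

\begin{thm}\label{thm:four}
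For every $r\ge3$,
\[ R(t,B_{\le3}^r)=t^{1+\frac1{r-1}+o(1)}. \]
\end{thm}

Our proofs belong to the family of random block constructions~\cite{DR,KMV,NV}, in which a random hypergraph is placed on each line of a geometry with no short cycles. Since no sufficiently dense geometry without quadrilaterals is known, we use the lines of Wenger~\cite{W}, whose only quadrilaterals are parallelograms. We exclude the parallelograms at a cost of $t^{o(1)}$ by adapting an idea of Conlon, Fox, He, Mubayi, Suk and Verstra\"ete~\cite{CFHMSV}. We then replace each point by a large group, which leaves room on every line for a dense algebraic hypergraph of girth at least five. The geometry supplies the randomness and the group supplies the degree. For Theorem~\ref{thm:main}, the dimension of the geometry does not depend on $r$.

Sections~\ref{sec:eq} and~\ref{sec:lines} contain the tools, and Theorems~\ref{thm:main}, \ref{thm:small} and~\ref{thm:four} are proved in Sections~\ref{sec:main}, \ref{sec:small} and~\ref{sec:four}. We do not determine the exponent of $R(t,B_4^r)$ for any fixed $r$, and the following remains open.

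\begin{problem}
Is $R(t,B_4^r)=t^{1+\frac1{2r-3}+o(1)}$ for every $r\ge3$?
\end{problem}

\medskip
{\bf Notation and terminology.} We write $|H|$ for the number of edges of a hypergraph $H$ and $\alpha(H)$ for its independence number. Logarithms are natural. The uniformity $r\ge3$ is fixed, and implied constants depend only on $r$ unless stated otherwise. A prime is \emph{admissible} if it is congruent to $-1$ modulo $8$ and modulo every odd prime below $2^r$. By the prime number theorem for arithmetic progressions, $[y,2y]$ contains an admissible prime for all large $y$. Throughout, $p$ and $q$ are large admissible primes. If $H$ is an $n$-vertex $r$-graph of average degree at most $d$, where $d\ge1$, then
\begin{equation}\label{turan}
\alpha(H)\ge \tfrac12\,n\,d^{-1/(r-1)}.
\end{equation}
To see this, keep each vertex with probability $d^{-1/(r-1)}$ and delete a vertex from each surviving edge.

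\section{Equations and short cycles}\label{sec:eq}

Let $\lambda_a=2^a$ for $a\in[r]$. Consider cyclic sequences $a_1,\dots,a_k\in[r]$ and $w_1,\dots,w_k\in\F_p$ with $a_i\ne a_{i+1}$ and $w_i\ne w_{i+1}$ for all $i$, and put $c_i=\lambda_{a_{i+1}}-\lambda_{a_i}$. The $c_i$ are nonzero and sum to zero. We call $S\subseteq\F_p$ \emph{good} if, for all such sequences with $w_1,\dots,w_k\in S$,
\begin{itemize}
\item[(a)] $\sum c_iw_i\ne0$ when $k\in\{2,3\}$;
\item[(b)] $\sum c_iw_i$ and $\sum c_iw_i^2$ are not both zero when $k=4$.
\end{itemize}
For an abelian group $\Gamma$ and an injective map $\gamma:S\to\Gamma$, let $J(\Gamma,S,\gamma)$ be the $r$-partite $r$-graph on $[r]\times\Gamma$ with edges
\[ \{(a,\,g+\lambda_a\gamma(w)):a\in[r]\},\qquad g\in\Gamma,\ w\in S. \]
We call $w$ the \emph{label} of the edge. In all our uses an edge determines its label, so the hypergraph is $|S|$-regular. Distinct edges through a vertex have distinct labels, so a Berge $k$-cycle gives sequences as above with $\sum c_i\gamma(w_i)=0$. Hence, if $S$ is good, then $J(\F_p,S,w\mapsto w)$ has girth more than $3$ and $J(\F_p^2,S,w\mapsto(w,w^2))$ has girth more than $4$.

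These hypergraphs originate in work of Ruzsa and Szemer\'edi~\cite{RS}, Ruzsa~\cite{Ru}, and Lazebnik and Verstra\"ete~\cite{LV}. Haymaker, Tait and Timmons~\cite{HTT} carried out Ruzsa's argument for $4\le r\le6$. We need all $r$, so we include a proof, which runs Behrend's construction~\cite{Be} in a real quadratic ring.

\begin{lem}\label{behrend}
Fix a positive non-square integer $\Delta$ and elements $\beta,\theta\in\Z[\sqrt\Delta]$ with $\beta\neq0$. For any ring homomorphism $\pi:\Z[\sqrt\Delta]\to\F_p$, there is a subset of $\F_p$ of size $pe^{-O(\sqrt{\log p})}$ containing no distinct $x,y,z$ with
\begin{equation}\label{three}
\pi(\beta)(x-z)=\pi(\theta)(y-z).
\end{equation}
The implied constant depends on $\Delta$, $\beta$ and $\theta$.
\end{lem}

\begin{proof}
Let $Q_N=\{a+b\sqrt\Delta: a,b\in\Z,\ |a|,|b|\le N\}$. Fix an integer $K\ge2$, independent of $N$, such that $\beta(x-z)-\theta(y-z)\in Q_{KN}$ for all $x,y,z\in Q_N$. Let $h=\lceil\sqrt{\log p}\,\rceil$, and let $N$ be maximal with $\Delta(3KN)^{2h}<p$. For a vector $\mathbf x=(x_0,\dots,x_{h-1})$ put $\psi(\mathbf x)=\pi\big(\sum x_i(3KN)^i\big)$.

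If $\mathbf x\in Q_{KN}^h$ is nonzero, then $\sum x_i(3KN)^i=A+B\sqrt\Delta$ is nonzero and $|A|,|B|\le(3KN)^h$. Its norm $A^2-\Delta B^2$ is a nonzero integer of absolute value less than $p$, so $\psi(\mathbf x)\ne0$. Therefore $\psi$ is injective on $Q_N^h$, and a solution of (\ref{three}) in $\psi(Q_N^h)$ lifts to three collinear points of $\mathbb R^h$.

The real number $\sum x_i^2$ takes $O(h^2N^4)$ values on $Q_N^h$. So some sphere contains at least $(2N+1)^{2h}/O(h^2N^4)=pe^{-O(\sqrt{\log p})}$ points of $Q_N^h$. No three of these are collinear, and their image under $\psi$ is the required set.
\end{proof}

\begin{lem}\label{good}
Every $T\subseteq\F_p$ has a good subset of size at least $|T|e^{-O(\sqrt{\log p})}$.
\end{lem}

\begin{proof}
We show that every violation of (a) or (b) gives a solution in distinct elements to one of $O(1)$ equations (\ref{three}), with $\Delta,\beta,\theta$ taken from a list depending only on $r$. These equations are invariant under translation. The lemma then follows by intersecting $T$ with independent random translates of the sets from Lemma~\ref{behrend}.

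By quadratic reciprocity, every prime below $2^r$ is a square modulo $p$, and $-1$ is not. In particular, equations with integer coefficients have the form (\ref{three}) with $\Delta=2$. Condition (a) always holds for $k=2$. For $k=3$ a violation reads $c_1(w_1-w_3)=-c_2(w_2-w_3)$, with $w_1,w_2,w_3$ distinct.

Suppose (b) fails. The nonzero differences of the $\lambda_a$ are distinct and $a_2\ne a_3$, so $c_1+c_3\ne0$. If the $w_i$ took at most three values, then by the Vandermonde determinant the $c_i$ with $w_i=w_1$ would sum to zero. This sum is $c_1$ or $c_1+c_3$, so the $w_i$ are in fact distinct. Put $x=w_1-w_4$ and $y=w_2-w_4$. Eliminating $w_3-w_4$ from the two equations gives
\begin{equation}\label{quad}
c_1(c_1+c_3)x^2+2c_1c_2xy+c_2(c_2+c_3)y^2=0.
\end{equation}
With $\Delta=c_1c_2c_3c_4$, this becomes $\big(c_1(c_1+c_3)x+c_1c_2y\big)^2=\Delta y^2$. Thus $\Delta$ is a square modulo $p$, and so $\Delta>0$. For one of the square roots $\rho$ of $\Delta$ in $\F_p$,
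\[ c_1(c_1+c_3)(w_1-w_4)=(\rho-c_1c_2)(w_2-w_4). \]
This equation has bounded integer coefficients if $\Delta$ is a perfect square. Otherwise it has the form (\ref{three}) with $\pi(\sqrt\Delta)=\rho$.
\end{proof}

\section{Parallelograms, lines and independent sets}\label{sec:lines}

A \emph{parallelogram} in a graph on an abelian group is a $4$-cycle $z_1z_2z_3z_4$ with $z_1+z_3=z_2+z_4$. The next lemma adapts the construction of rectangle-free subgraphs of a grid in~\cite{CFHMSV}. The idea of giving vertices labels that agree in few places is taken from there.

\begin{lem}\label{para}
Let $W$ be an abelian group of large odd order $N$. There are an integer $L=e^{O(\sqrt{\log N})}$ and a graph $F$ on $W$ with no parallelogram such that, for any sets $A_1,\dots,A_r\subseteq W$ of size at least $L$, some distinct $z_1\in A_1,\dots,z_r\in A_r$ form a clique of $F$.
\end{lem}

\begin{proof}
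Let
\[ h=\lceil32r^3\log N\rceil,\quad b=\lceil he^{\sqrt{\log N}}\rceil,\quad k=\lceil3\sqrt{\log N}\,\rceil,\quad \eta=(hbr^k)^{-\binom r2}. \]
Let $\rho$ be a prime between $2r\eta^{-1}\log N$ and twice this number. Put $s=3(r\rho)^3$ and $L=16r^2sb$.

\emph{The labels.} For $z\in W$ and $i\in[h]$, choose a label $(u_i(z),a_i(z))\in[b]\times[r]$ uniformly and independently. With positive probability the following both hold.
\begin{itemize}
\item[(i)] Any distinct $z,z'$ satisfy $u_i(z)=u_i(z')$ for fewer than $k$ indices $i$.
\item[(ii)] For any $A_1,\dots,A_r$ of size $L$, there are $i\in[h]$ and $u\in[b]$ such that, for every $a\in[r]$, at least $s$ elements of $A_a$ have $i$th label $(u,a)$.
\end{itemize}
Indeed, (i) fails with probability at most $N^2(h/b)^k\le1/N$. For (ii), fix the sets and an index $i$. If no $u$ works, then for some $a$ and some $U\subseteq[b]$ of size at least $b/r$, fewer than $sb$ elements of $A_a$ have $i$th label in $U\times\{a\}$. The expected number of such elements is at least $L/r^2=16sb$. By the Chernoff bound, no $u$ works with probability at most $r2^be^{-2sb}\le e^{-sb}$. The indices are independent, so (ii) fails with probability at most $N^{rL}e^{-hsb}\le N^{-rL}$. Fix labels satisfying (i) and (ii).

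\emph{The graph.} Let $W^+$ contain one element from each pair $\{e,-e\}$ with $e\ne0$. For each $e\in W^+$, choose $i(e)\in[h]$, $u(e)\in[b]$ and $\sigma_e:[h]\to[r]$ uniformly and independently. Join $z$ to $z+e$ if
\begin{itemize}
\item[(1)] for $i=i(e)$ we have $u_i(z)=u_i(z+e)=u(e)$ and $a_i(z)\ne a_i(z+e)$; and
\item[(2)] $a_i(z)=\sigma_e(i)$ for every $i$ with $u_i(z)=u_i(z+e)$.
\end{itemize}
A parallelogram can be written as $z,\ z+e,\ z+e+e',\ z+e'$ with $e,e'\in W^+$. Let $i=i(e)$. By (1), $u_i$ equals $u(e)$ at all four vertices. Then (2), applied to the two sides with difference $e'$, gives $a_i(z)=\sigma_{e'}(i)=a_i(z+e)$. This contradicts (1), so there is no parallelogram.

\emph{The cliques.} Call a tuple $(Z_1,\dots,Z_r)$ of $\rho$-subsets of $W$ a \emph{frame} if their union is a Sidon set and, for some $i$ and $u$ and every $a$, all elements of $Z_a$ have $i$th label $(u,a)$. Any $A_1,\dots,A_r$ of size $L$ contain a frame. Indeed, we may choose its elements greedily from the sets given by (ii), since a Sidon set $Z$ excludes at most $2|Z|^3<s$ elements.

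In a given frame, (i) shows that each pair from different parts is an edge with probability at least $(hbr^k)^{-1}$. These events are independent, since the pairs have distinct differences up to sign. Index each $Z_a$ by $\Z_\rho$. Any two of the $\rho^2$ transversals $(x+ay)_{a\in[r]}$, where $x,y\in\Z_\rho$, share at most one element. So none of them is a clique with probability at most $(1-\eta)^{\rho^2}\le N^{-2r\rho}$. There are at most $N^{r\rho}$ frames, so with positive probability every frame has a transversal clique.
\end{proof}

We now describe the geometry. Let $X=\F_q^j$ and $W=\F_q^m$, where $j$ and $m$ depend only on $r$. Let $v:X\to W$ be a map whose coordinates are linearly independent polynomials of degree at most $3$, the first being the constant $1$. We say $v$ is \emph{$k$-independent} if its values at any $k$ distinct elements are linearly independent. All our maps will be at least $3$-independent. A \emph{line} with \emph{direction} $x\in X$ is a set $z+\F_q\,v(x)$, and there are $q^{m-1+j}$ lines. We write $z_0$ for the first coordinate of $z\in W$; each line has exactly one point with each value of $z_0$. Given $W$, we fix $F$ and $L=e^{\er}$ as in Lemma~\ref{para}, and we may assume that $L$ exceeds any given constant.

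Let $V$ be a set with a map to $W$, and say that a vertex lies \emph{over} its image. An $r$-graph on $V$ \emph{lies along} a line $\ell$ if the vertices of each edge lie over $r$ distinct points of $\ell$ that form a clique of $F$. A \emph{returning pair} of such an $r$-graph is a pair of distinct vertices, over the same point, that have a common neighbor.

\begin{lem}\label{glue}
Let $k\in\{3,4\}$ and let $v$ be $k$-independent. For each line $\ell$, let $H_\ell$ be an $r$-graph of girth more than $k$ lying along $\ell$. If $k=4$, suppose also that no pair is a returning pair of two different $H_\ell$. Then $\bigcup H_\ell$ has girth more than $k$.
\end{lem}

\begin{proof}
Each edge belongs to exactly one $H_\ell$. Split a Berge cycle of length at most $k$ into maximal arcs whose edges belong to the same line. There are $\nu\ge2$ arcs. Consecutive arcs belong to distinct lines that meet, so their directions $x_i$ and $x_{i+1}$ differ. The $i$th arc has displacement $s_iv(x_i)$ in $W$ for some $s_i\in\F_q$, and $\sum s_iv(x_i)=0$. Note that $s_i\ne0$ if the arc is a single edge.

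If $\nu\le3$, the directions are distinct, so every $s_i$ is zero. Each arc then has at least two edges. Hence $k=4$ and there are two arcs of two edges each, whose ends form a returning pair for both lines.

If $\nu=4$, every $s_i$ is nonzero. Independence forces $x_1=x_3$, $x_2=x_4$ and $s_1+s_3=s_2+s_4=0$. The cycle then lies over a parallelogram of $F$.
\end{proof}

Next we show that large sets are evenly spread. For an abelian group $A$ and a function $f:X\times\F_q\to A$, the \emph{classes} are the sets
\[ C(\ell,y)=\{(z,g)\in W\times A:\ z\in\ell,\ g+f(x,z_0)=y\}, \]
where $\ell$ is a line, $x$ is its direction, and $y\in A$. If $A$ is trivial, the classes are the lines. Our use of these classes is in the spirit of the construction of expanders from extractors by Wigderson and Zuckerman~\cite{WZ}.

\begin{lem}\label{spread}
Suppose that $A$ is trivial, or that $j=1$ and $|A|\le e^{q/2}$. Then $f$ can be chosen so that every nonempty $I\subseteq W\times A$, of size $\mu q^{m-1}|A|$ say, has at least $\mu/2$ elements in all but an $O(1/\mu)$ fraction of the classes.
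\end{lem}

\begin{proof}
Write $v(x)=(1,v'(x))$ and $G=\F_q^{m-1}\times A$, so that $W\times A=\F_q\times G$. Put $\Phi(x,s)=(-sv'(x),f(x,s))\in G$. The classes are the sets $\{(s,g):g+\Phi(x,s)=y\}$ with $x\in X$ and $y\in G$. For a nontrivial character $\chi$ of $G$, let $M_\chi$ be the $|X|\times q$ matrix with entries $\chi(\Phi(x,s))$. We claim that for some $f$, all these matrices satisfy $\|M_\chi\|^2=O(|X|)$.

Suppose $\chi$ is trivial on $A$. Then row $x$ is $s\mapsto\exp(2\pi i\,sP(x)/q)$ for a nonconstant polynomial $P$ of degree at most $3$. This polynomial takes each value at most $3|X|/q$ times, and rows with different values are orthogonal. So $\|M_\chi\|^2\le3|X|$.

Otherwise $j=1$. For a uniformly random $f$, the entries of the $q\times q$ matrix $M_\chi$ are independent, with mean zero and modulus one. Such a matrix has norm $O(\sqrt q)$ with probability at least $1-4e^{-q}$; apply \cite[Theorem 4.4.5]{V} to its real and imaginary parts. A union bound over $\chi$ proves the claim.

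Let $N_x(y)$ be the number of elements of $I$ in the class indexed by $(x,y)$, and let $I_s$ be the indicator function of $\{g:(s,g)\in I\}$. Their Fourier transforms satisfy $\widehat{N_x}(\chi)=\sum_s\chi(\Phi(x,s))\widehat{I_s}(\chi)$, and $N_x$ has mean $\mu$. By Parseval's identity,
\[ \sum_{x,y}(N_x(y)-\mu)^2\le\max_{\chi\ne1}\|M_\chi\|^2\,|I|=O(\mu|X||G|). \]
There are $|X||G|$ classes, so Chebyshev's inequality completes the proof.
\end{proof}

The last lemma of this section converts constructions indexed by $q$ into Ramsey bounds.

\begin{lem}\label{convert}
Fix $k$ and $m$. Suppose that for every large admissible prime $q$ there is an $r$-graph $H$ of girth more than $k$ on $n$ vertices, with $n\le q^{m+1}e^{\er}$ and $\alpha(H)\le(n/q)e^{\er}$. Then $R(t,B^r_{\le k})\ge t^{1+1/m-O(1/\sqrt{\log t})}$.
\end{lem}

\begin{proof}
Given $t$, we can choose $q=t^{1/m}e^{-O(\sqrt{\log t})}$ so that $\alpha(H)<t$. The union of $\lfloor(t-1)/\alpha(H)\rfloor$ disjoint copies of $H$ has no independent $t$-set. It has at least $tn/(2\alpha(H))\ge tqe^{-\er}$ vertices.
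\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin with a construction that is used again for Theorem~\ref{thm:four}. Let $j=1$, $m\in\{3,4\}$ and $v(x)=(1,x,\dots,x^{m-1})$, which is $m$-independent. The ingredients are:
\begin{itemize}
\item an abelian group $\Gamma$ of order $q^{O(1)}$;
\item for each $x\in\F_q$, a $d$-regular $r$-partite $r$-graph $J_x$ with parts $\{a\}\times\Gamma$, $a\in[r]$;
\item an $r$-partite $r$-graph $K$ with parts of size $q$.
\end{itemize}
Identify $[r]$ with $\Z_r$, let $A=\Z_r\times\Gamma$, and take $f$ from Lemma~\ref{spread}. The vertex set is
\[ V=W\times(\{0\}\times\Gamma)\subseteq W\times A,\qquad n=|V|=q^m|\Gamma|. \]
For a line $\ell$ with direction $x$, define a map from the vertices over $\ell$ to $A=V(J_x)$ by $\pi_\ell(z,g)=g+f(x,z_0)$. It sends the vertices over a single point into a single part of $J_x$, by a translation.

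Independently for each line $\ell$ and each edge $e=\{y_1,\dots,y_r\}$ of the corresponding $J_x$, where $y_a$ is in part $a$, do the following. Choose independent uniformly random bijections from the parts of $K$ to $\ell$. Each edge of $K$ becomes a tuple $(z^1,\dots,z^r)$ of points of $\ell$. If these points form an $r$-clique of $F$, and over each $z^a$ there is a vertex $u_a\in V$ with $\pi_\ell(u_a)=y_a$, add the edge $\{u_1,\dots,u_r\}$ to $H_\ell$. Call this edge a \emph{lift} of $e$.

The lifts of $e$ in $H_\ell$ form a copy of a subgraph of $K$, and $H_\ell$ lies along $\ell$. Let $H=\bigcup H_\ell$.

\begin{lem}\label{lift}
If $d|K|>4rLq^{r-1}\log n$, then $\alpha(H)<2rLn/q$ with positive probability.
\end{lem}

\begin{proof}
Fix $I\subseteq V$ of size $t=2rLn/q$. Lemma~\ref{spread} applies with $\mu=2L$. As $L$ is large, at most a $1/(2r)$ fraction of the $rn$ classes contain fewer than $L$ elements of $I$. There are $nd$ pairs $(\ell,e)$, and each class $C(\ell,y)$ has $y\in e$ for exactly $d$ of them. So for at least $nd/2$ pairs, each of $C(\ell,y_1),\dots,C(\ell,y_r)$ contains at least $L$ elements of $I$.

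Consider such a pair. The elements of a class lie over distinct points. By Lemma~\ref{para}, there are vertices $u_a\in I\cap C(\ell,y_a)$ lying over an $r$-clique of $F$. They form a lift of $e$ with probability $|K|/q^r$. These events are independent for different pairs $(\ell,e)$, so the expected number of independent $t$-sets is at most
\[ n^t\exp\Big(-\frac{nd|K|}{2q^r}\Big)<1.\qedhere \]
\end{proof}

It remains to choose the $J_x$ so that a returning pair determines $x$, while keeping $\Gamma$ small.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m=4$ and let $K$ be a perfect matching, so $|K|=q$. Let $D=\lceil q^{r-2}e^{C\sqrt{\log q}}\rceil$ for a large constant $C$, and choose an admissible prime $p$ with $4qD\le p\le8qD$. Regard $x\in\F_q$ as an integer in $[0,q-1]$. By Lemma~\ref{good}, there are sets of integers
\[ S_x\subseteq\{2Dx+1,\dots,2Dx+D\}, \]
good modulo $p$ and all of the same size $d\ge De^{-\er}$. For large $q$ we have $p\le q^r$, so this implied constant does not depend on $C$. The sumsets $S_x+S_x$ are pairwise disjoint modulo $p$. Put
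\[ N=2^{r+3}D,\qquad\Gamma=\Z_N\times\F_p,\qquad J_x=J\big(\Gamma,\,S_x,\,w\mapsto(w,w^2)\big). \]
Then $n=O(q^5D^2)=q^{2r+1}e^{\er}$. If $C$ is large enough, Lemma~\ref{lift} gives an outcome with $\alpha(H)\le(n/q)e^{\er}$. We check the two conditions of Lemma~\ref{glue}.

\emph{Each $H_\ell$ has girth more than $4$.} Consider a Berge cycle of length at most $4$ in $H_\ell$, and apply $\pi_\ell$. Consecutive vertices go to different parts of $J_x$. The lifts of a single edge are disjoint, so consecutive edges of the cycle go to distinct intersecting edges, which have distinct labels. We obtain sequences as in Section~\ref{sec:eq}, with $w_i\in S_x$ and
\[ \sum c_iw_i\equiv0\pmod N,\qquad\sum c_iw_i^2\equiv0\pmod p. \]
Since $\sum c_i=0$, we have $|\sum c_iw_i|\le4\cdot2^rD<N$, so the first sum is zero as an integer. Both sums therefore vanish modulo $p$, which is impossible as $S_x$ is good.

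\emph{A returning pair determines its line.} Let $(z,g)$ and $(z,g')$ be a returning pair of $H_\ell$. Their images under $\pi_\ell$ lie in the same part of $J_x$, differ by $g-g'$, and have a common neighbor. Hence, as an element of $\Gamma$,
\[ g-g'=\big(c(w-w'),\ c(w-w')(w+w')\big) \]
for some distinct $w,w'\in S_x$ and some integer $c$ with $0<|c|<2^r$. The nonzero integer $c(w-w')$ has absolute value less than both $N/2$ and $p$. It is thus determined by the first coordinate, and it is invertible modulo $p$. The second coordinate then determines $w+w'$ modulo $p$, and hence $x$. Finally, $\ell$ is the line through $z$ with direction $x$.

By Lemma~\ref{glue}, $H$ has girth more than $4$. Lemma~\ref{convert}, with $2r$ in place of $m$, completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:small}}\label{sec:small}

Here we use more directions and a smaller group, so that there are no returning pairs at all. The directions come from Dumer's construction of codes of distance five~\cite{Du}. We include the proof.

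\begin{lem}\label{dumer}
Let $j\ge1$, let $j'$ be the odd element of $\{j,j+1\}$, and let $m=1+j+j'+\lceil j/3\rceil$. Then there is a $4$-independent map $v:\F_q^j\to\F_q^m$ as in Section~\ref{sec:lines}.
\end{lem}

\begin{proof}
Identify $X=\F_q^j$ with a subspace of the field $\F_{q^{j'}}$. Split the coordinates of $X$ into $\lceil j/3\rceil$ blocks of size at most three, and apply the norm form of $\F_{q^3}/\F_q$ to each block, padded with zeros. This gives cubic forms $N_1,\dots,N_{\lceil j/3\rceil}$ whose only common zero is $0$. Let
\[ v(x)=(1,\ x,\ x^2,\ N_1(x),\dots,N_{\lceil j/3\rceil}(x)), \]
where $x$ has $j$ coordinates and $x^2\in\F_{q^{j'}}$ has $j'$ coordinates.

For $\beta\ne0$, the quadratic form $\mathrm{Tr}(\beta x^2)$ is nondegenerate on $\F_{q^{j'}}$. It cannot vanish on $X$, because $j>j'/2$. So the quadratic coordinates are linearly independent. The cubic forms use disjoint sets of variables, and it follows that all the coordinates of $v$ are linearly independent.

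Suppose $\sum_{i=1}^4c_iv(x_i)=0$ with the $x_i$ distinct and the $c_i\in\F_q$ not all zero. By the Vandermonde determinant, every $c_i$ is nonzero. Equation (\ref{quad}) holds with $x=x_1-x_4$ and $y=x_2-x_4$, so $x/y$ has degree at most two over $\F_q$. As $j'$ is odd, $x/y\in\F_q$. Together with the linear relation, this gives $x_i=x_4+s_iy$ for distinct $s_1,\dots,s_4\in\F_q$, and $\sum c_is_i^e=0$ for $e=0,1,2$. One of the cubic forms is nonzero at $y$, and its coordinate yields $\sum c_is_i^3=0$. The Vandermonde determinant now gives a contradiction.
\end{proof}

For $j=1,2,3,5$ the lemma gives $m=4,7,8,13$. Next we describe the hypergraph to be placed on each line. By Lemma~\ref{good}, take a good set $S\subseteq\{1,\dots,\lfloor p/4\rfloor\}$ of size $pe^{-O(\sqrt{\log p})}$. Let $J=J(\F_p^2,S,w\mapsto(w,w^2))$, which has girth more than $4$. Partition its vertices into $rp$ \emph{fibers} of size $p$, namely
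\[ \{(a,g_1,g_2):\ g_2+\lambda_a^2g_1=y\},\qquad a\in[r],\ y\in\F_p. \]

\begin{lem}\label{fibers}
No two vertices in the same fiber have a common neighbor in $J$. For $0\le i\le3$, at most $2p^{3-i}$ edges of $J$ meet each of $i$ given fibers in distinct parts.
\end{lem}

\begin{proof}
Two vertices of part $a$ with a common neighbor differ by a nonzero multiple of $(1,w+w')$, where $w,w'\in S$. They lie in different fibers because $0<w+w'+\lambda_a^2<p$.

The edge with parameters $(g_1,g_2)$ and $w$ meets the fiber indexed by $(a,y)$ exactly when
\[ g_2+\lambda_aw^2+\lambda_a^2g_1=y-\lambda_a^3w. \]
For $i\le2$ and fixed $w$, a system of $i$ such equations has $p^{2-i}$ solutions $(g_1,g_2)$. Three such equations form a Vandermonde system in $(g_2,w^2,g_1)$, which expresses each of these as an affine function of $w$. This leaves at most two values of $w$, each giving one edge.
\end{proof}

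\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take $v$ from Lemma~\ref{dumer} with $j=r-2$. Let $p$ be an admissible prime within a factor of two of $qe^{-C\sqrt{\log q}}$, where $C$ is a large constant chosen at the end. Until then, implied constants do not depend on $C$. Let
\[ W'=\{z\in W:z_0\in\{1,\dots,rp\}\},\qquad V=W'\times\F_p,\qquad n=|V|=rp^2q^{m-1}. \]
Each line meets $W'$ in $rp$ points. Independently for each line $\ell$, choose a uniformly random bijection from the fibers of $J$ to these points. Then map each fiber onto the corresponding set $\{z\}\times\F_p$ by an independent uniformly random bijection. Let $H_\ell$ consist of those images of edges of $J$ that lie over cliques of $F$. By Lemma~\ref{fibers} there are no returning pairs, so $H=\bigcup H_\ell$ has girth more than $4$ by Lemma~\ref{glue}.

Fix $I\subseteq V$ of size $t=\lceil4L(1+\log p)pq^{m-1}\rceil$. Let $Z_h$ be the set of points with at least $h$ vertices of $I$ over them. Since $\sum_{h=1}^p|Z_h|=t$, some $h\in[p]$ satisfies
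\[ |Z_h|\ge\frac{t}{h(1+\log p)}\ge\frac{4Lp}{h}\,q^{m-1}. \]
By Lemma~\ref{spread} with $A$ trivial, at least half of the lines contain at least $s=\lceil Lp/h\rceil$ points of $Z_h$. Note that $s\ge L$ and $Lp\le sh\le2Lp$.

Consider one such line $\ell$. Choose $s$ of these points, and let $I_0$ consist of $h$ vertices of $I$ over each. Let $Y$ be the number of edges of $H_\ell$ contained in $I_0$. Any $L$ points contain an $r$-clique of $F$, so the $s$ chosen points contain at least $\binom sr/\binom Lr\ge(s/L)^r$ such cliques. Hence each edge of $J$ is counted by $Y$ with probability at least
\[ \Big(\frac sL\Big)^r(rp)^{-r}\Big(\frac hp\Big)^r\ge(rp)^{-r}. \]
It follows that $\E Y\ge p^2|S|(rp)^{-r}\ge q^{3-r}e^{-\er}$.

Now condition on the images of the vertices of one edge $e$ of $J$. Let $e'$ be an edge meeting exactly $i$ of the fibers met by $e$. The other $r-i$ vertices of $e'$ are all mapped into $I_0$ with conditional probability at most
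\[ \Big(\frac{s}{rp-2r}\cdot\frac hp\Big)^{r-i}\le\Big(\frac Lp\Big)^{r-i}. \]
By Lemma~\ref{fibers} there are $O(p^{\max\{3-i,0\}})$ such edges $e'$. Since $r\ge3$, the conditional expectation of $Y$ is $O(L^r)$. Thus $\E Y^2=O(L^r)\,\E Y$, and
\[ \mathbb P(Y>0)\ge\frac{(\E Y)^2}{\E Y^2}\ge q^{3-r}e^{-\er}. \]

There are at least $q^{m+r-3}/2$ such lines, and their random choices are independent. So $I$ is independent in $H$ with probability at most $\exp(-q^me^{-\er})$. The number of choices for $I$ is at most $n^t\le\exp(pq^{m-1}e^{\er})$. If $C$ is large enough, the product of these two quantities is less than one. Therefore some outcome has $\alpha(H)<t\le(n/q)e^{\er}$. As $n\le q^{m+1}$, Lemma~\ref{convert} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:four}}\label{sec:four}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $H$ be an $n$-vertex $r$-graph of girth more than $3$ with $\alpha(H)<t$. Choosing one further vertex from each edge through a given vertex produces an independent set, so every degree is less than $t$. Now (\ref{turan}) gives $n\le2t^{1+1/(r-1)}$.

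For the lower bound we use the construction of Section~\ref{sec:main} with $m=3$. Let $p$ be an admissible prime within a factor of two of $q^{r-3}e^{C\sqrt{\log q}}$. Take good sets $S\subseteq\F_p$ and $S'\subseteq\F_q$ of density $e^{-\er}$, and put
\[ \Gamma=\F_p,\qquad J_x=J(\F_p,S,w\mapsto w)\ \text{ for all }x,\qquad K=J(\F_q,S',w\mapsto w). \]
Both $J_x$ and $K$ have girth more than $3$, and $d|K|\ge pq^2e^{-\er}$ with an implied constant independent of $C$. For large $C$, Lemma~\ref{lift} gives an $r$-graph $H$ with $n=q^3p=q^re^{\er}$ vertices and $\alpha(H)\le(n/q)e^{\er}$.

Suppose some $H_\ell$ has a Berge cycle of length two or three. Any two of its vertices $v_i$ share an edge, so their images under $\pi_\ell$ are distinct. If the images of its edges are also distinct, we have a short cycle in $J_x$. Otherwise two edges have the same image $e$, which contains the images of all the $v_i$. Since $J_x$ is linear, every edge of the cycle is then a lift of $e$, and we have a short cycle in $K$. Both cases are impossible. By Lemma~\ref{glue}, $H$ has girth more than $3$, and Lemma~\ref{convert}, with $r-1$ in place of $m$, completes the proof.
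\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item By (\ref{turan}), an $r$-graph with independence ratio $1/q$ has average degree $\Omega(q^{r-1})$, so girth five forces $\Omega(q^{2r-2})$ vertices. Our constructions exceed this by a factor $q^{1+o(1)}$ for $r\in\{3,5\}$, by $q^{2+o(1)}$ for $r\in\{4,7\}$, and by $q^{3+o(1)}$ otherwise. A $4$-independent map with $j=r-2$ and $m=2r-2$ would reduce the factor to $q^{1+o(1)}$ for that value of $r$. In Section~\ref{sec:small} this last factor is the size of the randomly permuted fibers, and we do not see how to remove it.
\item An extension to longer cycles meets two obstacles. It needs a substitute for the hypergraphs of Section~\ref{sec:eq} with larger girth and nearly optimal density. It also needs a different geometry, since any system of lines invariant under translations contains hexagons with sides $e_1,-e_2,e_3,-e_1,e_2,-e_3$, and Lemma~\ref{para} does not exclude these.
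\end{itemize}

\end{document}
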